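\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\tvr}{\tilde\vr}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\tvu}{\tilde{\vu}}
\newcommand{\tSig}{\tilde\Sigma}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\E}{\mathcal{E}}
\newcommand{\intO}[1]{\int_\Omega #1\,{\rm d}x}
\newcommand{\intQ}[1]{\int_0^\tau\!\!\int_\Omega #1\,{\rm d}x\,{\rm d}t}

\title{A short proof of weak-strong uniqueness\\ for the full Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl and Novotn\'y proved that a weak solution of the Navier-Stokes-Fourier system agrees with a strong solution with the same initial data throughout the lifespan of the latter. We give a short, self-contained proof. The relative entropy inequality is written so that its thermodynamic remainder has a critical point at the strong solution, while viscosity and heat conduction form a single product. All errors are then compared pointwise with one weighted distance. The derivatives of the pressure are taken to be locally Lipschitz, as they tacitly are in the original proof.
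\end{abstract}

\section{Introduction}\label{i}

Since the work of Leray \cite{Le}, the large-data theory of viscous fluids has relied on \emph{weak solutions}, which exist for all time but are not known to be unique. What can often be proved instead is \emph{weak-strong uniqueness}: no weak solution branches off a smooth one. For incompressible fluids this goes back to Prodi \cite{Pr} and Serrin \cite{Se}. For compressible barotropic fluids it is due to Feireisl, Jin, and Novotn\'y \cite{FJN}, after a conditional result of Germain \cite{Ge}. Feireisl and Novotn\'y \cite{FN} obtained the same property for the heat conducting flows constructed in their monograph \cite{FNbook}. Our aim is to prove their theorem in a simpler way.

The density $\vr$, the absolute temperature $\vt$, and the velocity $\vu$ of a fluid in a domain $\Omega\subset\mathbb R^3$ obey the \emph{Navier-Stokes-Fourier system}
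\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p=\Div\mathbb S,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\Big(\frac{\vc q}{\vt}\Big)
=\sigma,\qquad
\sigma:=\frac1\vt\Big(\mathbb S:\Grad\vu-\frac{\vc q\cdot\Grad\vt}{\vt}\Big).\label{i3}
\end{gather}
The viscous stress and the heat flux are
\[
\mathbb S=2\mu(\vt)\,\mathbb D\vu,\quad
\mathbb D\vu=\tfrac12(\Grad\vu+\Grad^t\vu)-\tfrac13\Div\vu\,\mathbb I,\qquad
\vc q=-\kappa(\vt)\Grad\vt,
\]
and the boundary conditions are
\begin{equation}\label{i4}
\vu|_{\partial\Omega}=0,\qquad \vc q\cdot\vc n|_{\partial\Omega}=0.
\end{equation}
The pressure $p$, the internal energy $e$, and the entropy $s$ are functions of $(\vr,\vt)$ satisfying Gibbs' equation
\begin{equation}\label{i5}
\vt\,{\rm d}s={\rm d}e+p\,{\rm d}(1/\vr).
\end{equation}

The proof in \cite{FN} uses the \emph{relative entropy} method of Dafermos \cite{Da} and DiPerna \cite{Di}; see Christoforou and Tzavaras \cite{CT} for its general hyperbolic-parabolic form. It has since been reworked for less regular strong solutions \cite{FNS}, for measure-valued solutions \cite{BFN}, and for open systems \cite{FNopen,CF}. The versions known to us follow a common plan. An inequality is derived for arbitrary test functions and rearranged in several rounds until only quadratic errors remain. These are split into ``essential'' and ``residual'' parts and estimated by means of a coercivity result from \cite{FNbook}. Viscosity and heat conduction are treated separately.

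We keep the relative entropy functional of \cite{FN} and replace this plan by three observations.
\begin{itemize}
\item If each solution is tested against the other, all terms that do not involve the velocity difference or the dissipation form one function of $(\vr,\vt)$. By Maxwell's relation, the strong solution is a \emph{critical point} of this function. No rearrangement is needed.
\item All dissipative terms, viscous and thermal, form \emph{one product}, and one application of Young's inequality bounds it from below. No decomposition of $\mu$ and $\kappa$ into powers of $\vt$, and no distinction between $\vt\le\tvt$ and $\vt\geq\tvt$, is needed.
\item The relative entropy dominates a \emph{weighted distance} $m^2W$, where $m$ is the truncated distance of the two thermodynamic states and $W=1+\vr e$. This takes a few lines to prove, and it removes the essential/residual splitting of the integrals.
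\end{itemize}
Beyond calculus, we use only the embedding $W^{1,2}_0\hookrightarrow L^4$ and Gronwall's lemma.

Several ingredients are borrowed. The cancellation of first order terms is the basic mechanism of \cite{Da,Di}. The expression of the functional through the Gibbs function appears in \cite{BFN,FNopen,CF}, and its separation into a density part and a temperature part in \cite{FNbook,FN}. Squares are completed in the dissipation, for viscosity and heat conduction separately, in \cite{FN} and its successors, notably \cite{BFN}. The entropy flux is paired with the $L^4$-norm of the velocity in \cite{FNS}.

One hypothesis calls for a comment. The function $P$ that defines the pressure is listed in \cite{FN} as being of class $C^1$. The proof given there, however, bounds Taylor remainders of $p$ and $s$ by the relative entropy, and this bound forces $P'$ to be locally Lipschitz (see Section \ref{c}). We use the same property, once, and state it explicitly. Neither proof covers an arbitrary continuous $P'$, and we make no claim about that case.

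Section \ref{m} contains the hypotheses and the theorem. The relative entropy inequality is derived in Section \ref{d}, and the proof is completed in Section \ref{w}. Section \ref{c} discusses the hypotheses.

\section{Main result}\label{m}

We adopt the constitutive relations of \cite{FN}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{m1}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\quad
\vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\quad
\vr s=\vr S(Z)+\frac{4a}3\vt^3,
\end{equation}
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ in $[0,\infty)$, and
\begin{gather}
0<\frac{\frac53P(Z)-P'(Z)Z}{Z}<c\ \text{ for } Z>0,\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=P_\infty>0,\label{m2}\\
S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}S(Z)=0.\label{m3}
\end{gather}
These functions satisfy \eqref{i5}. At $\vr=0$, the products $\vr e$ and $\vr s$ are defined by continuity. The transport coefficients are
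\begin{equation}\label{m4}
\mu(\vt)=\mu_0+\mu_1\vt,\qquad \kappa(\vt)=\kappa_0+\kappa_2\vt^2+\kappa_3\vt^3,\qquad \mu_i,\kappa_i>0.
\end{equation}
Finally, we record the condition that is used, though not listed, in \cite{FN}:
\begin{equation}\label{m5}
P'\ \text{is locally Lipschitz in }(0,\infty).
\end{equation}

\subsection{Weak solutions}\label{ws}

A \emph{weak solution} in $(0,T)\times\Omega$ is a triple $\{\vr,\vt,\vu\}$ with $\vr\ge0$ and $\vt>0$ a.e.,
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^{5/3}(\Omega)),\qquad \vr\vu\in C_{\rm weak}([0,T];L^{5/4}(\Omega;\mathbb R^3)),\\
\vt\in L^\infty(0,T;L^4(\Omega))\cap L^2(0,T;W^{1,2}(\Omega)),\qquad \vu\in L^2(0,T;W^{1,2}_0(\Omega;\mathbb R^3)),
\end{gather*}
for which the integrals below exist and satisfy
\begin{align}
\Big[\intO{\vr\varphi}\Big]_0^\tau&=\intQ{\vr\,(\partial_t+\vu\cdot\Grad)\varphi},\label{m6}\\
\Big[\intO{\vr\vu\cdot\boldsymbol\phi}\Big]_0^\tau&=\intQ{\big(\vr\vu\cdot(\partial_t+\vu\cdot\Grad)\boldsymbol\phi+p\,\Div\boldsymbol\phi-\mathbb S:\Grad\boldsymbol\phi\big)},\label{m7}\\
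\Big[\intO{\vr s\psi}\Big]_0^\tau&\ge\intQ{\Big(\vr s\,(\partial_t+\vu\cdot\Grad)\psi+\frac{\vc q}{\vt}\cdot\Grad\psi+\sigma\psi\Big)},\label{m8}\\
\Big[\intO{\big(\tfrac12\vr|\vu|^2+\vr e\big)}\Big]_0^\tau&=0.\label{m9}
\end{align}
Here $\varphi,\boldsymbol\phi,\psi$ are arbitrary $C^1$ functions on $[0,T]\times\overline\Omega$ with $\boldsymbol\phi|_{\partial\Omega}=0$ and $\psi\ge0$, and $\sigma$ is the function defined in \eqref{i3}. The first two relations hold for all $\tau\in[0,T]$, the last two for a.a.\ $\tau$. The values at $t=0$ are computed from the initial data $\{\vr_0,\vt_0,\vu_0\}$.

\subsection{Strong solutions and the theorem}

A \emph{strong solution} is a triple $\{\tvr,\tvt,\tvu\}$ that satisfies \eqref{i1}--\eqref{i4} pointwise, with $\inf\tvr>0$, $\inf\tvt>0$, and
\[
\tvr\in C^1([0,T]\times\overline\Omega),\qquad
\tvt,\ \partial_t\tvt,\ \Grad^2\tvt,\ \tvu,\ \partial_t\tvu,\ \Grad^2\tvu\ \text{ continuous in }[0,T]\times\overline\Omega.
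\]
By interpolation, $\Grad\tvt$ and $\Grad\tvu$ are then continuous as well.

\begin{Theorem}[Feireisl and Novotn\'y \cite{FN}]\label{T}
Assume \eqref{m1}--\eqref{m5}, and let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. If a weak solution $\{\vr,\vt,\vu\}$ and a strong solution $\{\tvr,\tvt,\tvu\}$ in $(0,T)\times\Omega$ have the same initial data, then
\[
\vr=\tvr,\quad\vt=\tvt,\quad\vu=\tvu\quad\text{a.e.\ in }(0,T)\times\Omega.
\]
\end{Theorem}

The proof occupies the next two sections.

\section{Relative entropy inequality}\label{d}

Let $\Sigma=\vr s$ be the entropy density and $g=e-\vt s+p/\vr$ the Gibbs function. Both are $C^1$ in $(0,\infty)^2$, and \eqref{i5} gives
\begin{equation}\label{d1}
{\rm d}(\vr e-\vt\Sigma)=g\,{\rm d}\vr-\Sigma\,{\rm d}\vt,\qquad
{\rm d}p=\vr\,{\rm d}g+\Sigma\,{\rm d}\vt,\qquad
\partial_\vt g=-\partial_\vr\Sigma.
\end{equation}
The last identity, Maxwell's relation, is a consequence of the first.

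A tilde marks a quantity evaluated at the strong solution. We put
\[
\vv=\vu-\tvu,\qquad\lambda=\vt/\tvt,\qquad D_t=\partial_t+\tvu\cdot\Grad,
\]
and collect the gradients and the dissipative fluxes in two vectors,
\[
X=(\mathbb D\vu,\ \Grad\vt),\qquad J=(\mathbb S,\ -\vc q/\vt).
\]
As $\mathbb S$ is symmetric and traceless, $\vt\sigma=J\cdot X$. The equations of the strong solution read
\begin{equation}\label{d2}
\begin{gathered}
D_t\tvr+\tvr\,\Div\tvu=0,\qquad \tvr D_t\tvu+\Grad\tilde p=\Div\tilde{\mathbb S},\\
Q:=D_t\tSig+\tSig\,\Div\tvu=\tilde J\cdot\tilde X/\tvt-\Div(\tilde{\vc q}/\tvt).
\end{gathered}
\end{equation}
The relative entropy of \cite{FN} and the associated functional are
\[
\E=\vr e-\tvt\Sigma-\tilde g\vr+\tilde p,\qquad
I(t)=\intO{\big(\tfrac12\vr|\vv|^2+\E\big)}.
\]
By the definition of $g$, $\E$ vanishes at $(\vr,\vt)=(\tvr,\tvt)$. In particular, $I(0)=0$.

\medskip
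{\bf Step 1: Testing the weak solution.} The integrand of $I$ equals
\[
\big(\tfrac12\vr|\vu|^2+\vr e\big)+\vr\big(\tfrac12|\tvu|^2-\tilde g\big)-\vr\vu\cdot\tvu-\Sigma\tvt+\tilde p.
\]
We apply \eqref{m9} to the first term, and \eqref{m6}--\eqref{m8} with $\varphi=\frac12|\tvu|^2-\tilde g$, $\boldsymbol\phi=\tvu$, $\psi=\tvt$ to the next three. Writing $\partial_t+\vu\cdot\Grad=D_t+\vv\cdot\Grad$, we obtain, for a.a.\ $\tau$,
\begin{equation}\label{d3}
\begin{split}
I(\tau)&+\intQ{\frac J\lambda\cdot(X-\lambda\tilde X)}\\
&\le-\intQ{\vv\cdot\big(\vr\,(\vv\cdot\Grad)\tvu+\vr D_t\tvu+\vr\Grad\tilde g+\Sigma\Grad\tvt\big)}\\
&\quad-\intQ{\big(\vr D_t\tilde g+\Sigma D_t\tvt+p\,\Div\tvu-\partial_t\tilde p\big)}.
\end{split}
\end{equation}

{\bf Step 2: Testing the strong solution.} Green's formula, the boundary conditions \eqref{i4}, and the last equation in \eqref{d2} give, for a.a.\ $t$,
\begin{equation}\label{d4}
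\begin{split}
&\intO{\big(\vv\cdot\Div\tilde{\mathbb S}+(\vt-\tvt)Q+\Div(\tilde p\tvu)\big)}\\
&\qquad=\intO{\big(-\tilde J\cdot(X-\tilde X)+(\lambda-1)\tilde J\cdot\tilde X\big)}
=-\intO{\tilde J\cdot(X-\lambda\tilde X)}.
\end{split}
\end{equation}
We integrate \eqref{d4} in time, and add its last member to the left of \eqref{d3} and its first member to the right. By \eqref{d1} and \eqref{d2},
\[
\Div\tilde{\mathbb S}=\tvr D_t\tvu+\tvr\Grad\tilde g+\tSig\Grad\tvt,\qquad
\partial_t\tilde p+\Div(\tilde p\tvu)=\tvr D_t\tilde g+\tSig D_t\tvt+\tilde p\,\Div\tvu.
\]
The result is therefore the \emph{relative entropy inequality}
\begin{equation}\label{d5}
I(\tau)+\intQ{\mathcal D}\le-\intQ{\big(\vr\,\vv\cdot(\vv\cdot\Grad)\tvu+F+\vc G\cdot\vv\big)},
\end{equation}
where
\begin{align*}
F&=(\vr-\tvr)D_t\tilde g+(\Sigma-\tSig)D_t\tvt+(p-\tilde p)\,\Div\tvu-(\vt-\tvt)Q,\\
\vc G&=(\vr-\tvr)(D_t\tvu+\Grad\tilde g)+(\Sigma-\tSig)\Grad\tvt,\\
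\mathcal D&=(J/\lambda-\tilde J)\cdot(X-\lambda\tilde X).
\end{align*}

\section{Weak-strong uniqueness}\label{w}

From now on, $c,C>0$ depend only on $\Omega$, the constitutive relations, and the strong solution, and $A\lesssim B$ means $A\le CB$. For fixed $(t,x)$, we regard $\E$, $F$, and $\vc G$ as functions of $(\vr,\vt)\in[0,\infty)\times(0,\infty)$.

\subsection{A weighted distance}

Let $\delta=\frac12\min\{\inf\tvr,\inf\tvt\}$ and
\[
m=\min\big\{\delta,\ |\vr-\tvr|+|\vt-\tvt|\big\},\qquad W=1+\vr e.
\]
By \eqref{m2}, the quotient $P(Z)/Z^{5/3}$ decreases to $P_\infty$, so $P(Z)\ge P_\infty Z^{5/3}$. By \eqref{m2} and \eqref{m3}, $0<-S'(Z)\lesssim1/Z$, so $0<S(Z)\lesssim1+\log^+(1/Z)\le1+1/Z$. Hence \eqref{m1} yields
\begin{equation}\label{w1}
\vr^{5/3}+\vt^4+p\lesssim W,\qquad 0\le\Sigma\lesssim1+\vr+\vt^3\lesssim W^{3/4}.
\end{equation}
In particular $|\E|\lesssim W$, and \eqref{m9} implies $\intO{W}\lesssim1$ and $I\in L^\infty(0,T)$.

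We claim that
\begin{equation}\label{w2}
m^2W\lesssim\E.
\end{equation}
By continuity, we may assume $\vr>0$. According to \eqref{d1}, $\partial_\vr\E(\vr,\tvt)=g(\vr,\tvt)-\tilde g$ and $\partial_\vt\E=(\vt-\tvt)\partial_\vt\Sigma$, whence
\[
\E=\int_{\tvr}^{\vr}(\vr-z)\,\partial_\vr g(z,\tvt)\,{\rm d}z+\int_{\tvt}^{\vt}(z-\tvt)\,\partial_\vt\Sigma(\vr,z)\,{\rm d}z.
\]
Here $\partial_\vr g=\vt P'(Z)/\vr$ is positive and continuous, and $\partial_\vt\Sigma\ge4a\vt^2$ because $S'<0$. Thus both integrals can only decrease if we discard the points $z$ at distance more than $\delta$ from $\tvr$ and $\tvt$, respectively. On the remaining intervals both derivatives are bounded below by a constant $c>0$, and so $m^2\lesssim\E$. Next, \eqref{w1} gives $W\le\E+CW^{3/4}$, so $W\lesssim1+\E$ by Young's inequality. Therefore $m^2W\lesssim m^2+\delta^2\E\lesssim\E$, which is \eqref{w2}.

Since $W\ge1$, the following rule is immediate for any function $h$ and $j,\alpha>0$:
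\begin{equation}\label{w3}
\text{if $|h|\lesssim m^j$ where $m<\delta$, and $|h|\lesssim W^\alpha$ everywhere, then $|h|\lesssim m^jW^\alpha$.}
\end{equation}
Where $m<\delta$, the segment joining $(\tvr,\tvt)$ to $(\vr,\vt)$ has length at most $m$ and lies in a fixed compact subset of $(0,\infty)^2$. The first condition in \eqref{w3} can thus be checked by Taylor's formula.

\subsection{The remainder}

{\bf Step 1: The function $F$.} Clearly $F(\tvr,\tvt)=0$. Moreover, by \eqref{d1}, the chain rule, and the continuity equation in \eqref{d2}, at the point $(\tvr,\tvt)$ we have
\begin{align*}
\partial_\vr F&=D_t\tilde g+\partial_\vr\Sigma\,D_t\tvt+\tvr\,\partial_\vr g\,\Div\tvu
=\partial_\vr g\,(D_t\tvr+\tvr\,\Div\tvu)=0,\\
\partial_\vt F&=\partial_\vt\Sigma\,D_t\tvt-D_t\tSig+\tvr\,\partial_\vt g\,\Div\tvu
=\partial_\vt g\,(D_t\tvr+\tvr\,\Div\tvu)=0.
\end{align*}
By \eqref{m5} and \eqref{m3}, the derivatives of $p$ and $\Sigma$ are locally Lipschitz, so $|F|\lesssim m^2$ where $m<\delta$. This is the only use of \eqref{m5}. Since $|F|\lesssim W$ by \eqref{w1}, relations \eqref{w3} and \eqref{w2} give
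\begin{equation}\label{w4}
|F|\lesssim m^2W\lesssim\E.
\end{equation}

{\bf Step 2: The function $\vc G$.} As $\vc G(\tvr,\tvt)=0$, we get $|\vc G|\lesssim mW^{3/4}$ from \eqref{w1} and \eqref{w3}. By the inequalities of H\"older and Sobolev,
\begin{equation}\label{w5}
\intO{|\vc G||\vv|}\lesssim\Big(\intO{m^2W}\Big)^{1/2}\Big(\intO{W}\Big)^{1/4}\|\vv\|_{L^4}
\lesssim I^{1/2}\,\|\Grad\vv\|_{L^2}.
\end{equation}

\subsection{Dissipative terms}

The two components of $J$ are $J_i=k_iX_i$, with $k_1=2\mu(\vt)$ and $k_2=\kappa(\vt)/\vt$. Both coefficients are smooth in $(0,\infty)$, and \eqref{m4}, \eqref{w1} show that
\begin{equation}\label{w6}
1\lesssim k_i/\lambda,\qquad\lambda k_i\lesssim W.
\end{equation}
With $Y=X-\lambda\tilde X$, we have
\[
\mathcal D=\sum_{i=1}^2\Big(\frac{k_i}\lambda|Y_i|^2+(k_i-\tilde k_i)\,\tilde X_i\cdot Y_i\Big)
\ge\sum_{i=1}^2\Big(\frac{k_i}{2\lambda}|Y_i|^2-\frac{\lambda(k_i-\tilde k_i)^2}{2k_i}|\tilde X_i|^2\Big).
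\]
By \eqref{w6}, $\lambda(k_i-\tilde k_i)^2/k_i\le\lambda k_i+\tilde k_i^2\lambda/k_i\lesssim W$. Thus \eqref{w3} applies with $j=2$, $\alpha=1$ to this function, and also to $(\lambda-1)^2$. By \eqref{w2}, both are $\lesssim\E$. Since $\mathbb D\vv=Y_1+(\lambda-1)\tilde X_1$, we conclude that
\begin{equation}\label{w7}
\mathcal D\ge c\,|\mathbb D\vv|^2-C\E.
\end{equation}

\subsection{Conclusion}

For $\vv\in W^{1,2}_0(\Omega;\mathbb R^3)$, integration by parts gives
\[
\intO{|\mathbb D\vv|^2}=\intO{\big(\tfrac12|\Grad\vv|^2+\tfrac16|\Div\vv|^2\big)}.
\]
Inserting \eqref{w4}, \eqref{w5}, and \eqref{w7} in \eqref{d5}, and recalling that $\Grad\tvu$ is bounded, we find
\[
I(\tau)+c\int_0^\tau\|\Grad\vv\|_{L^2}^2\,{\rm d}t\le C\int_0^\tau\big(I+I^{1/2}\|\Grad\vv\|_{L^2}\big)\,{\rm d}t\quad\text{for a.a.\ }\tau\in(0,T).
\]
Young's inequality gives $I(\tau)\lesssim\int_0^\tau I\,{\rm d}t$, so $I=0$ a.e.\ by Gronwall's lemma. By \eqref{w2}, $m=0$, that is, $\vr=\tvr$ and $\vt=\tvt$. Finally, $\vr|\vv|^2=0$ and $\vr=\tvr>0$ give $\vu=\tvu$. Theorem \ref{T} is proved.\hfill$\square$

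\section{Concluding remarks}\label{c}

The particular form \eqref{m4} of the transport coefficients entered only through \eqref{w6}. The proof applies unchanged to any locally Lipschitz $\mu$ and $\kappa$ with $\vt\lesssim\mu\lesssim\vt^{-1}+\vt^3$ and $\vt^2\lesssim\kappa\lesssim1+\vt^4$. Likewise, \eqref{m9} was needed only as the inequality ``$\le$''.

Next, we explain why \eqref{m5} is already present in \cite{FN}. Steps 4 and 8 of Section 4.2 there rest on the bound of the first order Taylor remainders of $s$ and $p$ by a multiple of $\E$. For $p$, at $\vt=\tvt=1$ and with $\vr,\tvr$ in a compact subinterval of $(0,\infty)$, this bound says
\[
|P(\vr)-P(\tvr)-P'(\tvr)(\vr-\tvr)|\lesssim\int_{\tvr}^{\vr}(\vr-z)\frac{P'(z)}z\,{\rm d}z\lesssim|\vr-\tvr|^2.
\]
Exchanging $\vr$ with $\tvr$ and adding, we get $|P'(\vr)-P'(\tvr)|\lesssim|\vr-\tvr|$, which is \eqref{m5}. In \cite{FNS}, where the theorem of \cite{FN} is applied, $P\in C^3(0,\infty)$ is assumed explicitly.

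Finally, our proof allows somewhat less than \eqref{m5}. Suppose that $P'$ has, on each compact subinterval of $(0,\infty)$, a concave increasing modulus of continuity $\omega$ with $\int_0^1{\rm d}z/\omega(z)=\infty$. Then \eqref{w4} becomes $|F|\lesssim\E+\Phi(m^2)$, where $\Phi(z)=\sqrt z\,\omega(\sqrt z)$ is again concave and increasing, with $\int_0^1{\rm d}z/\Phi(z)=\infty$. Jensen's inequality and the boundedness of $I$ lead to $I(\tau)\lesssim\int_0^\tau\Phi(I)\,{\rm d}t$, and Osgood's lemma gives $I=0$. We do not know whether the theorem holds for every continuous $P'$.

\end{document}
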